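\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\Ri}{\mathcal R(I)}
\newcommand{\Fi}{\mathcal F(I)}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Rees algebras of sparse determinantal ideals with more than two rows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $I$ be the ideal of maximal minors of a sparse $m\times n$ matrix. When $m\le3$ or $n\le m+1$, we prove that the Rees algebra and the special fiber ring of $I$ are defined by Gr\"obner bases of linear and Pl\"ucker relations, and that they are Koszul normal Cohen-Macaulay domains. For every other size the description of the equations and the Koszul property can fail. With five rows, both algebras can be neither normal nor Cohen-Macaulay. This disproves a conjecture of Celikbas, Dufresne, Fouli, Gorla, Lin, Polini, and Swanson.
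\end{abstract}

\section{Introduction}

Let $I$ be an ideal generated by forms of one degree in a polynomial ring $R$ over a field $K$. These forms define a rational map between projective spaces. The Rees algebra $\Ri=R[It]$ is the coordinate ring of its graph, and the special fiber ring $\Fi=\Ri\otimes_RK$ is the coordinate ring of its image. One would like to know the equations and the singularities of both algebras. For the maximal minors of a generic matrix the answer is classical: $\Fi$ is the coordinate ring of a Grassmannian, $\Ri$ is defined by linear syzygies and Pl\"ucker relations, and both are Koszul, normal, and Cohen-Macaulay \cite{BV,CHV,EH}.

This paper asks how much of that survives for a \emph{sparse} matrix, one whose entries are zeros or distinct variables. Boocher \cite{Bo} proved that $I$ still has a linear resolution and that the maximal minors are a universal Gr\"obner basis. Celikbas, Dufresne, Fouli, Gorla, Lin, Polini, and Swanson \cite[Theorem~1.1]{CDF} extended all the properties above to sparse $2\times n$ matrices. They outlined an argument for ladder matrices and conjectured that the properties hold for all sparse matrices. Lin and Shen \cite{LS} proved the ladder case for any number of rows, including multi-Rees algebras. Bruns, Conca, and Varbaro \cite{BCV} obtained linear powers and the fiber type property for matrices of linear forms whose ideals of minors have large height. They also gave examples without linear powers, but these have repeated variables.

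We determine exactly the sizes for which the theorem of \cite{CDF} holds. As there, the positive part rests on SAGBI deformation \cite{CHV,RS}. A sparse matrix with three rows need not be a ladder, so the term order cannot always be diagonal. The choice of order matters even for a generic $3\times6$ matrix \cite{SS}; see \cite{BC,HO,MS} for non-diagonal orders in the generic case. We use a lexicographic order adapted to the zero pattern and construct normal forms by three successive greedy matchings. For the negative part, we view the columns as points on the faces of a simplex, as in the theory of transversal matroids \cite{Br}, and project to a plane. Incidences in the plane then give unexpected equations, as they do for other matroid varieties in \cite{STW}, and a classical construction problem with two solutions destroys normality.

The field $K$ is arbitrary, $m\le n$, and we always assume $I=I_m(X)\ne0$.

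\begin{theorem}\label{main}
The following five statements all hold for every sparse $m\times n$ matrix $X$ if and only if $m\le3$ or $n\le m+1$.
\begin{enumerate}[$($a$)$]
\item The Pl\"ucker relations are a Gr\"obner basis of the defining ideal of $\Fi$.
\item The linear relations and the Pl\"ucker relations are a Gr\"obner basis of the defining ideal of $\Ri$. In particular, $\Ri$ is of fiber type.
\item $\Ri$ and $\Fi$ are normal Cohen-Macaulay domains, with rational singularities if $\operatorname{char}K=0$ and $F$-rational if $\operatorname{char}K>0$.
\item $\Ri$ and $\Fi$ are Koszul, and every power of $I$ has a linear resolution.
\item For some term order, the natural generators of $\Ri$ and $\Fi$ are SAGBI bases.
\end{enumerate}
\end{theorem}

In fact each of the five statements can fail.

\begin{theorem}\label{negative}
In each of the following ranges there is a sparse $m\times n$ matrix with the stated properties.
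\begin{enumerate}[$($i$)$]
\item For $m\ge4$ and $n\ge m+2$: $\Ri$ is neither of fiber type nor Koszul, $I^2$ has no linear resolution, and the natural generators of $\Ri$ are not a SAGBI basis for any term order.
\item For $m\ge4$ and $n\ge m+4$: $\Fi$ is not defined by quadrics.
\item For $m\ge5$ and $n\ge m+7$: both $\Ri$ and $\Fi$ fail Serre's condition $(S_2)$, so they are neither normal nor Cohen-Macaulay.
\end{enumerate}
\end{theorem}

We do not decide whether (c) by itself holds for all matrices with exactly four rows.

\section{Notation}

Let $X=(x_{rj})$ and $R=K[X]$. The \emph{type} of a column is the set of rows in which it is non-zero; we write $13$ for $\{1,3\}$. A term of a minor assigns each of its columns to a row, and distinct terms never cancel. Let $f_J$ be the maximal minor on the set of columns $J$, and put
$$S=R[y_J\mid f_J\ne0],\qquad T=K[y_J\mid f_J\ne0].$$
We take $y_J$ to be alternating in its indices, and zero when $f_J=0$. The map $\rho\colon S\to\Ri$ with $\rho(y_J)=f_Jt$ has kernel $\mathcal J$. We identify $\Fi$ with $\rho(T)$, whose defining ideal is $\mathcal K=\mathcal J\cap T$. The ideal $\mathcal J$ contains the \emph{linear relations} and the \emph{Pl\"ucker relations}
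$$\sum_{a=0}^m(-1)^ax_{rj_a}\,y_{j_0\dots\widehat{j_a}\dots j_m},\qquad \sum_{a=0}^m(-1)^ay_{i_1\dots i_{m-1}j_a}\,y_{j_0\dots\widehat{j_a}\dots j_m}.$$
The Rees algebra is of \emph{fiber type} if $\mathcal J$ is generated by $\mathcal K$ and elements of $y$-degree one.

Given a term order $\tau$ on $R$, extend it to $R[t]$ by comparing powers of $t$ first. Let $\rho'\colon S\to R[t]$ be the $R$-algebra map sending $y_J$ to the monomial $\ini_\tau(f_J)t$. We think of $y_J$ as having one entry in each row, namely the factors of $\ini_\tau(f_J)$, and of $x_{rj}$ as having a single entry.

\begin{definition}
A \emph{move} $M\to M'$ replaces a product $M$ of two variables of $S$ by a different product $M'$ of two variables, obtained by interchanging the entries of the two factors in one row. Thus $\rho'(M)=\rho'(M')$. The move \emph{lifts} if some linear or Pl\"ucker relation equals $\pm M\pm M'$ plus terms with smaller image under $\rho'$.
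\end{definition}

The next statement is the standard SAGBI argument \cite{CHV,RS} in the form we need.

\begin{proposition}\label{criterion}
Suppose there are a term order $\prec$ on $S$ and a set of moves $M\to M'$ with $M'\prec M$ such that each of these moves lifts, and $\rho'$ is injective on the monomials divisible by none of the $M$. Then statements {\rm(a)--(e)} of Theorem~\ref{main} hold.
\end{proposition}

\begin{proof}
Order the monomials of $S$ by their images under $\rho'$, breaking ties by $\prec$. The set $\mathcal G$ of lifts then has the $M$ as its initial monomials. The monomials divisible by no $M$ span $S/(\mathcal G)$, and their images under $\rho$ have distinct initial monomials. Hence $\mathcal G$ is a Gr\"obner basis of $\mathcal J$, and $\rho'(S)$ is the initial algebra of $\Ri$. Restricting to $x$-degree zero gives the same conclusions for $\mathcal K$ and $\Fi$. This proves (a), (b), and (e).

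Likewise the binomials $M-M'$ are a Gr\"obner basis of $\ker\rho'$, and those in $T$ are one of $T\cap\ker\rho'$. Each $M$ is squarefree, since an interchange between equal factors changes nothing. A homogeneous toric ideal with a squarefree initial ideal defines a normal ring \cite[Proposition~13.15]{St}. An algebra with a finitely generated normal initial algebra has the properties in (c) \cite[Corollary~2.3]{CHV}. Finally, a Gr\"obner basis of quadrics implies the Koszul property, and if $\Ri$ is Koszul then all powers of $I$ have linear resolutions \cite[Corollary~3.6]{Bl}.
\end{proof}

\begin{remark}\label{border}
Adjoining a zero column changes neither algebra. Replacing $X$ by the block diagonal matrix $\operatorname{diag}(X,x)$, with $x$ a new variable, multiplies all non-zero maximal minors by $x$. It replaces $\Ri$ by $\Ri[x]$ and keeps the same relations. Neither operation affects any property in Theorems~\ref{main} and~\ref{negative}.
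\end{remark}

\section{The Rees algebra of the initial ideal}\label{initial}

In this section $m=3$ and $X$ has no zero column. Arrange the columns so that their types occur in the order
$$\underbrace{1,\ 12,\ 123}_{A},\quad\underbrace{23}_{B},\quad\underbrace{13,\ 3}_{C},\quad\underbrace{2}_{D}.$$
Here $A<B<C<D$ are the indicated sets of column indices, and any type may be absent. Let $\tau$ be the lexicographic order in which $x_{rj}>x_{r'j'}$ if $r>r'$, or if $r=r'$ and $j>j'$.

A \emph{pair} is a couple $(i,k)$ with $x_{1i}x_{3k}\neq0$ of one of three kinds. To it we attach a set $N(i,k)$ of columns $j$, where only columns with $x_{2j}\ne0$ are considered:
$$\begin{array}{lll}
(\alpha)& i\in A,\ i<k,& N(i,k)=\{j\mid i<j<k\}\cup D;\\
(\beta)& i\in C,\ k\in B,& N(i,k)=\{j\in B\mid j<k\}\cup D;\\
(\gamma)& i,k\in C,\ i<k,& N(i,k)=\{\text{all }j\}.
\end{array}$$
A \emph{triple} $(i,j,k)$ consists of a pair $(i,k)$ and some $j\in N(i,k)$. Its kind is that of its pair.

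\begin{lemma}\label{leading}
The initial monomials of the non-zero maximal minors are exactly the monomials $x_{1i}x_{2j}x_{3k}$ with $(i,j,k)$ a triple.
\end{lemma}

\begin{proof}
Let $x_{1i}x_{2j}x_{3k}$ be an initial monomial. In each case excluded below, the ordering of the types ensures that the indicated larger term is non-zero.

Let $i\in C$. If $k\in A$, or if $k\in C$ and $k<i$, interchanging $i$ and $k$ gives a larger term. If $k\in B$ and $j\in A$, then $x_{1j}x_{2k}x_{3i}$ is larger. If $j,k\in B$ and $j>k$, we can interchange $j$ and $k$. So we have a triple of kind $\beta$ or $\gamma$.

Let $i\in A$. If $k<i$, interchange $i$ and $k$. If $j\notin D$ and $j<i$ or $j>k$, interchange $j$ with $i$ or $k$, respectively. So we have a triple of kind $\alpha$.

Conversely, a triple gives a non-zero term of a minor, so it suffices to see that three columns carry at most one triple. The kind is $\gamma$ if two of them lie in $C$. Otherwise it is $\alpha$ or $\beta$ according as they meet $A$ or not. The kind determines the positions of the columns.
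\end{proof}

We use triples as names for the $y$-variables. The next lemma is the greedy rule for Monge sequences of Hoffman \cite{Ho}; compare \cite{OH} for quadratic Gr\"obner bases of bipartite graphs.

\begin{lemma}\label{greedy}
Let the edges of a finite bipartite graph be totally ordered so that
\begin{equation}\label{monge}
\text{if $(a,b)$ precedes the edges $(a,b')$ and $(a',b)$, then $(a',b')$ is an edge.}
\end{equation}
In this situation call the replacement of $(a,b'),(a',b)$ by $(a,b),(a',b')$ an \emph{exchange}. An exchange lexicographically increases the multiplicity vector of a multiset of edges. A multiset admitting no exchange is determined by its vertex degrees.
\end{lemma}

\begin{proof}
The first claim is clear. Given two different multisets with the same degrees, cancel their common edges and let $(a,b)$ be the first remaining edge in either. The other multiset contains later edges at $a$ and at $b$, so it admits an exchange.
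\end{proof}

\begin{theorem}\label{normalform}
There is a term order $\prec$ on $S$ such that $\rho'$ is injective on the monomials to which no $\prec$-decreasing move applies.
\end{theorem}

\begin{proof}
For a monomial $M\in S$, let $p(M)$ be the number of its factors of kind $\gamma$. An entry $x_{1i}$ or $x_{3k}$ with $i,k\in C$ is \emph{unpaired} in $M$ if it occurs in a factor that is not of kind $\gamma$; we count occurrences with multiplicity. We attach to $M$ multisets of edges $E_1,E_2,E_3$ in three graphs, where $\circ$ denotes an extra vertex. In each case we check \eqref{monge}, and check that an exchange in $E_s(M)$ is realized by a move that preserves $p,E_1,\dots,E_{s-1}$.

\smallskip\emph{The first graph.} Each factor $(i,j,k)$ of kind $\gamma$ contributes the edge $(i,k)$ to $E_1(M)$. Each unpaired $x_{1i}$ contributes $(i,\circ)$ and each unpaired $x_{3k}$ contributes $(\circ,k)$. Order the possible edges by decreasing $i$; for fixed $i$ take $(i,\circ)$ first and then the $(i,k)$ by increasing $k$. Put the edges $(\circ,k)$ last. Condition \eqref{monge} holds because decreasing $i$ or increasing $k$ preserves $i<k$. Each exchange is realized by interchanging two entries from $C$ in row 1 or in row 3. Indeed, $N(i,k)$ does not depend on $i$ in kinds $\beta,\gamma$, nor on $k\in C$ in kinds $\alpha,\gamma$.

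\smallskip\emph{The second graph.} Each factor $(i,j,k)$ of kind $\alpha$ or $\beta$ contributes $(i,k)$ to $E_2(M)$. A factor $x_{1i}$ contributes $(i,\circ)$ and a factor $x_{3k}$ contributes $(\circ,k)$. Order the possible edges in three blocks:
\begin{itemize}
\item for $i\in C$ in decreasing order: $(i,\circ)$, then the $(i,k)$ with $k\in B$ decreasing;
\item for $k$ in increasing order: $(\circ,k)$, then the $(i,k)$ with $i\in A$ increasing;
\item the edges $(i,\circ)$ with $i\in A$.
\end{itemize}
The complete list of exchanges is as follows, and it shows that \eqref{monge} holds:
$$\begin{array}{ll}
(i,k)(i',\circ)\to(i,\circ)(i',k)& i\in C,\ k\in B,\ i'<i,\\
(i,k')(\circ,k)\to(i,k)(\circ,k')& i\in C,\ k'<k\text{ in }B,\\
(i,k)(\circ,k')\to(\circ,k)(i,k')& i\in A,\ i<k<k',\\
(i,\circ)(i',k)\to(i,k)(i',\circ)& i,i'\in A,\ i<i'<k,\\
(i,k')(i',k)\to(i,k)(i',k')& i\in C,\ i'<i,\ k'<k\text{ in }B,\\
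(i,k')(i',k)\to(i,k)(i',k')& i,i'\in A,\ i<i'<k<k'.
\end{array}$$
In the first four lines the set $N$ of the new pair contains that of the old pair, so the entry in row 2 can be kept. In the last two lines the two old sets $N$ are the intersection and the union of the two new ones. So the two entries in row 2 can be distributed among the new pairs. The result is an interchange in row 1 or row 3, which preserves $p$ and $E_1$.

\smallskip\emph{The third graph.} Each factor $(i,j,k)$ contributes the edge $((i,k),j)$ to $E_3(M)$, and each factor $x_{2j}$ contributes $(\circ,j)$. Order the possible edges by increasing $j$, and for fixed $j$ by increasing $k$, with $(\circ,j)$ last and remaining ties broken arbitrarily. This is Glover's rule for convex graphs \cite{Gl}. Each $N(i,k)$ is the union of $D$ and an interval of entries of row 2 cut off above by $k$. Hence, if $j<j'$ lie in $N(i,k)$, and $j\in N(i',k')$ with $k\le k'$, then $j'\in N(i',k')$. This gives \eqref{monge}. An exchange is an interchange in row 2, which preserves $p,E_1,E_2$.

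\smallskip
Compare monomials by degree, and in equal degree put $M'\prec M$ if the vector $(p,E_1,E_2,E_3)$ of $M'$ is lexicographically larger than that of $M$. This vector is additive and determines the monomial, so $\prec$ is a term order. All the moves above are decreasing, as is every move that increases $p$.

Suppose no decreasing move applies to $M$, and write $\rho'(M)=\mu t^d$. Let $\pi$ be the largest number of products $x_{1i}x_{3k}$ of kind $\gamma$ whose product divides $\mu$. We claim that
\begin{equation}\label{pvalue}
p(M)=\min\{d,\pi\}.
\end{equation}
Suppose instead that $p(M)<d$ and $p(M)<\pi$. Then there are unpaired entries in rows 1 and 3. Let $x_{1i_0}$ be the one in row 1 with $i_0$ smallest, and $x_{3k_0}$ the one in row 3 with $k_0$ largest.

Assume first that $i_0\ge k_0$. Mark all occurrences in $\mu$ of $x_{1i}$ with $i\in C$, $i<k_0$, and of $x_{3k}$ with $k>k_0$. Every product of kind $\gamma$ uses a marked entry, so there are at least $\pi$ marks. No marked entry is unpaired. No factor of kind $\gamma$ has two marks, since $i<k_0<k$ would allow the exchange $(i,k)(\circ,k_0)\to(i,k_0)(\circ,k)$ in $E_1$. Thus $\pi\le p(M)$, a contradiction.

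So $i_0<k_0$. If one of these two unpaired entries occurs in a triple, then one of the moves
\begin{gather*}
(i_0,j,b)\,x_{3k_0}\to(i_0,j,k_0)\,x_{3b},\qquad x_{1i_0}\,(a,j,k_0)\to x_{1a}\,(i_0,j,k_0),\\
(i_0,j,b)(a,j',k_0)\to(a,j,b)(i_0,j',k_0),
\end{gather*}
with $a\in A$ and $b\in B$, applies and increases $p$. Hence both occur unpaired only as $x$-factors. Since $p(M)<d$, there is a factor $(i,j,k)$ of kind $\beta$ or $\alpha$. In the first case $i>i_0$, and in the second $k<k_0$. So the first or the third exchange in our list applies to $E_2$. This contradiction proves \eqref{pvalue}.

Now $\mu$, $d$, and $p(M)$ determine the vertex degrees of $E_1(M)$, and hence $E_1(M)$ itself by Lemma~\ref{greedy}. These data determine the vertex degrees of $E_2(M)$, hence $E_2(M)$, and then in the same way $E_3(M)$. Therefore $\rho'(M)$ determines $M$.
\end{proof}

\section{The defining equations of the Rees algebra}

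We now lift the moves. The first lemma holds for every $m$ and every term order.

\begin{lemma}\label{linearlift}
Every move between an $x$-variable and a $y$-variable lifts to a linear relation.
\end{lemma}

\begin{proof}
The move has the form $x_{rj}y_{J\setminus j}\to x_{rj'}y_{J\setminus j'}$ with $|J|=m+1$. Let $\mu t$ be the common image, and consider the linear relation for $r$ and $J$. We must show that any term $\nu$ of $x_{rh}f_{J\setminus h}$ with $h\ne j,j'$ is smaller than $\mu$.

Both $\mu$ and $\nu$ assign two columns of $J$ to row $r$ and one to every other row, and $\nu\ne\mu$. For each column on which they differ, draw an arrow from its row in $\mu$ to its row in $\nu$. The arrows split into simple cycles. Each cycle displaces at most one of $j,j'$. It therefore turns $\ini_\tau(f_{J\setminus j})$ or $\ini_\tau(f_{J\setminus j'})$ into another non-zero term of the same minor. So each cycle contributes to $\nu/\mu$ a Laurent monomial smaller than $1$.
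\end{proof}

\begin{lemma}\label{pluckerlift}
In the setting of Section~\ref{initial}, every move between two $y$-variables lifts to a Pl\"ucker relation.
\end{lemma}

\begin{proof}
Write $[efg]$ for a minor. Suppose the move interchanges the columns $h,h'$, and let $e,f$ and $e',f'$ be the other columns of the two triples. There is a Pl\"ucker relation
$$[efh][e'f'h']-[efh'][e'f'h]=\pm P\pm Q,\qquad P=[efe'][hh'f'],\quad Q=[eff'][hh'e'].$$
We are free to interchange the roles of $e,f$ and $e',f'$. Denote the factors of $P$ and $Q$, in this order, by $P_1,P_2$ and $Q_1,Q_2$. Let
$$\mu=x_{1i}x_{1i'}x_{2j}x_{2j'}x_{3k}x_{3k'}$$
be the common initial monomial on the left. We show that each of $P,Q$ is zero or has initial monomial smaller than $\mu$.

Call the columns that the initial term of a non-zero minor assigns to rows 3 and 2 its \emph{top} and its \emph{middle}. It suffices that the two tops be at most $k$ and $k'$ in some order, with one inequality strict. If the tops equal $k,k'$, it suffices that the same hold for the middles and $j,j'$. We use three facts.
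\begin{enumerate}[(1)]
\item In a triple $(i,j,k)$, we have $j<k$ unless $j\in D$, and $i<k$ unless the kind is $\beta$. If $i\in A$, then $i<j$.
\item A top is never in $D$, so we ignore columns in $D$ when bounding tops. A middle is never in $C$.
\item If two columns of a non-zero minor lie in $B\cup D$, they are its top and middle. A minor vanishes if it has three columns in $B\cup D$, three in $C$, or two in $D$.
\end{enumerate}

\emph{Interchange in row 3.} Here $P=[iji'][kk'j']$ and $Q=[ijj'][kk'i']$, and we may take $k<k'$. If none of the four triples of the move has kind $\beta$, then $P_1,Q_1$ have tops less than $k$, and $P_2,Q_2$ have tops at most $k'$.

Otherwise we may assume $i'\in C$ and $k\in B$, so that $j'\in B\cup D$. If $k'\in B$, then $P_2=0$. If $k'\in C$, the top of $P_1$ is less than $k'$ by (1), and that of $P_2$ is at most $k$ by (3). The top of $Q_1$ is less than $k$, by (1) if $i\in A$ and by (3) if $i\in C$. The top of $Q_2$ is at most $k'$, by (3) if $k'\in B$ and by (1) if $k'\in C$.

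\emph{Interchange in row 2.} Here $P=[iki'][jj'k']$ and $Q=[ikk'][jj'i']$. If $j,j'\in D$, or if both pairs have kind $\gamma$, then $P=Q=0$; exclude these cases. The top of $Q_1$ is at most $\max\{k,k'\}$. This follows from $i<k$ unless $(i,k)$ has kind $\beta$. In that event we arrange that $(i',k')$ has kind $\beta$ whenever either pair does, and the bound follows from (3).

If $(i',k')$ has kind $\beta$, then $j,j',k'\in B\cup D$. Thus $P_2=0$, and the top of $Q_2$ is $j$ or $j'$, hence less than $\min\{k,k'\}$.

If neither pair has kind $\beta$, we may assume $i'\in A$. One of $j,j'$ is outside $D$, so $i'<\min\{k,k'\}$. Again the top of $Q_2$ is less than $\min\{k,k'\}$. The tops of $P_1,P_2$ are at most $k,k'$. If both bounds are attained, the middle of $P_2$ is $j$ or $j'$. The middle of $P_1$ is then $i$ or $i'$; it lies in $A$ by (2), so it is less than both $j$ and $j'$.

\emph{Interchange in row 1.} Here $P=[jkj'][ii'k']$ and $Q=[jkk'][ii'j']$. If $k,k'\in B$ and one of $i,i'$ is in $C$, then $P_1=Q_1=0$ by (3). In the remaining cases, take $k\ge k'$ if no triple has kind $\beta$, and take $k\in B$, $k'\in C$ otherwise. Then $i,i'<k'$, and the tops of $P_1,Q_1$ are at most $k$, by (1) or by (3), respectively. The top of $Q_2$ is less than $k'$, and that of $P_2$ is at most $k'$. If the tops of $P_1,P_2$ equal $k,k'$, then the middle of $P_1$ is $j$ or $j'$. The middle of $P_2$ is then $i$ or $i'$, lies in $A$, and is less than both $j$ and $j'$.
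\end{proof}

\begin{theorem}\label{positive}
If $m\le3$ or $n\le m+1$, then statements {\rm(a)--(e)} of Theorem~\ref{main} hold.
\end{theorem}

\begin{proof}
By Remark~\ref{border} we may assume $m=3$ or $n=m+1$. For $m=3$, combine Theorem~\ref{normalform} and Lemmas~\ref{linearlift} and~\ref{pluckerlift} with Proposition~\ref{criterion}.

For $n=m+1$ we take any $\tau$ and use a version of the linkage tree of Sturmfels and Zelevinsky \cite{SZ}. Let $f_j$ be the minor omitting column $j$, with initial monomial $u_j$ and variable $y_j$. Fix $j_0$ with $f_{j_0}\ne0$. For $j\ne j_0$, let $r(j)$ be the row to which $u_{j_0}$ assigns $j$. Draw an arc $h\to j$ of weight $x_{r(j),h}/x_{r(j),j}$ whenever $h\neq j$ and the numerator is non-zero.

A term of $f_j$ is $u_{j_0}$ times the weight of a path from $j_0$ to $j$ together with disjoint cycles. All cycles have weight less than $1$. Thus $u_j/u_{j_0}$ is the weight of the unique heaviest path from $j_0$ to $j$, and initial segments of heaviest paths are heaviest. These paths form a tree on $\{j\mid f_j\ne0\}$ with root $j_0$. If $j^-$ is the parent of $j$, we obtain the move
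$$x_{r(j),j}\,y_j\to x_{r(j),j^-}\,y_{j^-}.$$
It lifts by Lemma~\ref{linearlift}. It is decreasing for a lexicographic order in which the $y$-variables come first and children precede their parents.

Suppose that distinct monomials $M,M'$ have the same image and admit none of these moves. We may assume they are coprime; let $d$ be their $y$-degree. Choose $j$ farthest from the root with $y_j\mid MM'$, say $y_j\mid M$. Then $j\ne j_0$. The variable $x_{r(j),j}$ divides $u_h$ exactly when $j$ is not on the path to $h$, and it does not divide $M$. So its exponent is less than $d$ in $\rho'(M)$ and at least $d$ in $\rho'(M')$, a contradiction. Proposition~\ref{criterion} now applies.
\end{proof}

\section{Counterexamples}

By Remark~\ref{border}, the three propositions of this section prove Theorem~\ref{negative}. The first also proves the ``only if'' part of Theorem~\ref{main}.

\begin{proposition}\label{fourbysix}
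Let
$$X=\begin{pmatrix}d_1&0&0&0&a_1&b_1\\0&d_2&0&0&a_2&b_2\\0&0&d_3&0&a_3&b_3\\0&0&0&d_4&a_4&b_4\end{pmatrix}.$$
Then $\mathcal J$ has a minimal generator of $x$-degree $4$ and $y$-degree $2$, and $I^2$ has a minimal first syzygy of degree $12$. The natural generators of $\Ri$ are not a SAGBI basis for any term order.
\end{proposition}

\begin{proof}
Give $R$ and $S$ the $\mathbb Z^4$-grading by degrees in $d_1,\dots,d_4$, and put $[ij]=a_ib_j-a_jb_i$. Every maximal minor has total $d$-degree at least two. Equality holds only for the minors $\pm d_kd_l[ij]$ with $\{i,j,k,l\}=\{1,2,3,4\}$; call the corresponding variables $y_{ij}$. So $I^2$ vanishes in total $d$-degree less than four, and its component of degree $(1,1,1,1)$ is $d_1d_2d_3d_4H$, where
$$H=([12][34],\,[13][24],\,[14][23])=([12][34],\,[14][23])\subset K[a,b].$$
This is a complete intersection of two quartics. The component of degree $(1,1,1,1)$ of the minimal resolution of $I^2$ is the minimal resolution of $H$, shifted by four. The Koszul syzygy therefore gives a minimal syzygy of $I^2$ of degree $12$.

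In $y$-degree two and degree $(1,1,1,1)$, the ideal $\mathcal J$ is the syzygy module of the three quartics. It is minimally generated by a Pl\"ucker relation and, up to signs, by
$$[14][23]\,y_{12}y_{34}-[12][34]\,y_{14}y_{23}.$$
Elements of $\mathcal J$ of $y$-degree one contribute nothing here: they would be $K[a,b]$-multiples of a single $y_{ij}$, hence zero. So the displayed element is a minimal generator of $\mathcal J$. In particular, $\Ri$ is neither of fiber type nor Koszul.

Given a term order, number the rows so that $a_1/b_1>\dots>a_4/b_4$. The initial monomials of all three quartics are then divisible by $a_1$. They cannot generate $\ini(H)$, which has height two. Hence the products of the initial monomials of the minors do not generate $\ini(I^2)$.
\end{proof}

For the other two examples, write $X=(X'\mid G)$, where $G$ consists of $m-3$ columns without zeros. For vectors $c,c',c''$ define the \emph{bracket} $\br{c,c',c''}=\det(c,c',c'',G)\,t$. The brackets of columns of $X'$ lie in $\Fi$ and satisfy the Pl\"ucker relations in rank three.

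A \emph{configuration} over a field $L\supseteq K$ is a list of vectors in $L^3$, one for each column of $X'$, with the following property: for some spanning vectors $v_1,\dots,v_m\in L^3$, the vector of each column of type $U$ lies in the span of $\{v_i\mid i\in U\}$.

Given a configuration, specialize $X'$ to the coefficients in these linear combinations, $t$ to $1$, and $G$ to a suitably scaled basis of the kernel of $(v_1\cdots v_m)\colon L^m\to L^3$. The brackets then become the $3\times3$ minors of the configuration. Conversely, reducing the columns of $X'$ modulo those of $G$ gives a configuration over $\Frac R$. Thus a homogeneous polynomial in the brackets is zero if and only if it vanishes on all configurations. Below, asterisks denote distinct variables, and $uv$ is the line through two points of the projective plane.

\begin{proposition}\label{fourbyeight}
The ring $\Fi$ is not defined by quadrics when
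$$X=\begin{pmatrix}*&0&*&0&*&0&0&*\\0&*&0&*&0&*&0&*\\0&0&*&*&0&0&*&*\\0&0&0&0&*&*&*&*\end{pmatrix}.$$
\end{proposition}

\begin{proof}
Let $G$ be the last column and $F_0\subset\Fi$ the algebra generated by the brackets. Give $y_J$ degree $0$ if $8\in J$ and degree $1$ otherwise. Then $\mathcal K$ is homogeneous, and its part of degree zero defines $F_0$. So it suffices to show that $F_0$ is not defined by quadrics. Write $F_0$ as the coordinate ring of $\operatorname{Gr}(3,7)$ modulo an ideal $\mathfrak p$. We show that $\mathfrak p$ is non-zero but has no non-zero element of degree at most two.

Configurations depend on the $12$ coordinates of the $v_i$ and the $12$ entries of $X'$, and the four rescalings of the $v_i$ can be absorbed in $X'$. Hence they form a $\mathrm{GL}_3$-stable set of dimension at most $20$ among the $3\times7$ matrices. Thus $\mathfrak p\ne0$.

The ideal $\mathfrak p$ is multigraded by the columns, and a multihomogeneous element of degree at most two involves at most six columns. It is therefore enough to show that any six of the seven vectors can be prescribed generically. Call them $v_1,v_2,p_{13},p_{23},p_{14},p_{24},p_{34}$ according to their types. Up to the symmetries $1\leftrightarrow2$ and $3\leftrightarrow4$ there are three cases.
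\begin{itemize}
\item If $p_{34}$ is omitted, take $v_3=v_1p_{13}\cap v_2p_{23}$ and $v_4=v_1p_{14}\cap v_2p_{24}$.
\item If $p_{23}$ is omitted, take the same $v_4$, and $v_3=v_1p_{13}\cap v_4p_{34}$.
\item If $v_2$ is omitted, take $v_4$ general on $v_1p_{14}$, then $v_3=v_1p_{13}\cap v_4p_{34}$ and $v_2=v_3p_{23}\cap v_4p_{24}$.
\end{itemize}
By genericity, for each prescribed $p_{ij}$ the points $v_i,v_j$ are distinct, and their line contains $p_{ij}$ by construction.
\end{proof}

The last example comes from the classical problem of finding a triangle with vertices on three given lines and sides through three given points, which has two solutions.

\begin{proposition}\label{fivebytwelve}
Neither $\Ri$ nor $\Fi$ satisfies $(S_2)$ when $X$ is the following $5\times12$ matrix, whose columns are named in the top line:
$$\begin{array}{cccccccc|cc|cc}
z&w&a_1&a_2&a_3&p_{12}&p_{23}&p_{13}&q&q'&\multicolumn{2}{c}{G}\\\hline
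0&0&*&0&0&*&0&*&*&*&*&*\\
0&0&0&*&0&*&*&0&0&0&*&*\\
0&0&0&0&*&0&*&*&0&0&*&*\\
{*}&0&*&*&0&0&0&0&0&0&*&*\\
0&*&0&0&*&0&0&0&0&0&*&*
\end{array}$$
\end{proposition}

\begin{proof}
Let $F_0$ be generated by the brackets of the first eight columns, let $k=\Frac F_0$, and put $\theta=x_{4,a_1}/x_{4,z}$.

\emph{Step 1: $\theta$ is algebraic over $k$, and $\theta\notin k$.} With a new variable $s$, define
\begin{align*}
v_1(s)&=a_1-sz,\\
v_2(s)&=\br{v_1(s),p_{12},z}\,a_2-\br{v_1(s),p_{12},a_2}\,z,\\
v_3(s)&=\br{v_2(s),p_{23},w}\,a_3-\br{v_2(s),p_{23},a_3}\,w,
\end{align*}
and $\Phi(s)=\br{v_1(s),v_3(s),p_{13}}\in F_0[s]$. Let $e_1,\dots,e_5$ be the unit vectors. Then $v_1(\theta)=x_{1,a_1}e_1$. The vector $v_2(\theta)$ lies in the span of $e_2,e_4$ and satisfies $\br{e_1,p_{12},v_2(\theta)}=0$, so it is a multiple of $e_2$. In the same way $v_3(\theta)$ is a multiple of $e_3$. Hence $\Phi(\theta)=0$.

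Now take eight vectors in $E^3$, with the same names, where $E$ is generated over $K$ by their $24$ algebraically independent coordinates. The same formulas, with determinants for brackets, define $\bar\Phi\in E[s]$. The $v_i(s)$ parametrize the lines $\ell_1=za_1$, $\ell_2=za_2$, $\ell_3=wa_3$ isomorphically by $s\in\mathbb P^1$. Here $v_2(s)$ is the projection of $v_1(s)$ from $p_{12}$, and $v_3(s)$ is the projection of $v_2(s)$ from $p_{23}$.

The points $v_1(s)$ and $v_3(s)$ never coincide, since otherwise $\ell_1\cap\ell_3$ would be collinear with $p_{12}$ and $p_{23}$. So the three coordinates of $v_1(s)\times v_3(s)$, viewed as binary quadrics, have no common zero. They do not involve $p_{13}$. By Gauss's lemma, $\bar\Phi=(v_1(s)\times v_3(s))\cdot p_{13}$ is an irreducible quadratic over $E$.

Let $\bar\theta$ be a root. The points $v_i(\bar\theta)$ are not $E$-rational, so they differ from $z$, from $w$, and from the points $\ell_i\cap\ell_j$. In particular they are distinct. Taking them together with $v_4=z$ and $v_5=w$ shows that the eight generic vectors form a configuration over $E(\bar\theta)$. The corresponding specialization sends $x_{4,z}$ to $1$ and $x_{4,a_1}$ to $\bar\theta$. It embeds $F_0$ in $E$, because the minors of generic vectors satisfy only the Pl\"ucker relations. It sends $\Phi$ to $\bar\Phi$, so $\Phi\ne0$. If $\theta$ were a quotient of elements of $F_0$, specializing would give $\bar\theta\in E$, which is false.

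\emph{Step 2: localization.} Let $\mathcal A$ be $\Ri$ or $\Fi$, localized at $F_0\setminus\{0\}$. It is a finitely generated $k$-domain. Give the entries of $G$ degree $1$, those of the first eight columns degree $2$, those of $q,q'$ degree $3$, and put $\deg t=-8$. The generators of $F_0$ have degree zero, and all other natural generators have positive degree. So $\mathcal A$ has degree zero part $k$. As $\theta$ has degree zero, Step~1 gives $\theta\notin\mathcal A$.

\emph{Step 3: failure of $(S_2)$.} Write $q=\xi(a_1-\theta z)$ and $q'=\xi'(a_1-\theta z)$, where $\xi=x_{1,q}/x_{1,a_1}$ and $\xi'=x_{1,q'}/x_{1,a_1}$. We have
$$\br{q,z,w}=\xi\br{a_1,z,w},\qquad\br{q,a_1,w}=\xi\theta\br{a_1,z,w},$$
and similarly for $q'$. Since $\br{a_1,z,w}\ne0$, the elements $\xi,\xi\theta,\xi',\xi'\theta$ lie in $\mathcal A$.

Let $\mathcal A'$ be the algebra defined like $\mathcal A$ from the matrix without $q,q'$. By multilinearity, $\mathcal A[\theta]=\mathcal A'[\theta][\xi,\xi']$, which is a polynomial ring in $\xi,\xi'$ over $\mathcal A'[\theta]$. Thus $(\xi,\xi')$ has height two in $\mathcal A[\theta]$. It also has height two in $\mathcal A$, since $\mathcal A\subset\mathcal A[\theta]$ is a finite extension of affine $k$-domains.

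If $\mathcal A$ satisfied $(S_2)$, then $\xi'$ would be a non-zerodivisor modulo $\xi$. The identity $\xi'(\xi\theta)=\xi(\xi'\theta)$ would give $\xi\theta\in\xi\mathcal A$, that is, $\theta\in\mathcal A$. This contradicts Step~2.
\end{proof}

\begin{remark}
Statements (a), (b), (d), and (e) of Theorem~\ref{main}, taken one at a time, hold for all sparse matrices with $m$ rows exactly when $m\le3$. Statement (c) holds for $m\le3$ and fails for $m\ge5$, and the case $m=4$ remains open. We do not claim that the bounds on $n$ in parts (ii) and (iii) of Theorem~\ref{negative} are optimal.
\end{remark}

\end{document}
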